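\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ol}{\overline}
\allowdisplaybreaks

\begin{document}

\title[Subsonic limit below the energy space]{The subsonic limit of the periodic Zakharov system below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As the sound speed $\alpha$ tends to infinity, finite energy solutions of the Zakharov system on the circle are known to converge to solutions of the cubic Schr\"odinger equation. We determine how far below the energy space this remains true. On a ball of $H^s$, $0\le s\le1$, the largest $L^2$ error is of exact order $\min(1,\alpha^{1-2s})$. Thus the limit holds uniformly on bounded sets if and only if $s>1/2$. For $s<1/2$, a vanishing high frequency perturbation of a plane wave can change the limit. No nonresonance condition on $\alpha$, smallness, or preparation of the data is needed.
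\end{abstract}

\section{Introduction}

The Zakharov system
\begin{equation}\label{zak}
iu_t+u_{xx}=nu,\qquad \alpha^{-2}n_{tt}-n_{xx}=(|u|^2)_{xx}
\end{equation}
models Langmuir waves in a plasma \cite{Z}. Here $u$ is the complex envelope of the electric field, $n$ is the real fluctuation of the ion density, and $\alpha$ is the sound speed. We work on the circle $\mathbb T=\mathbb R/2\pi\Z$ and take $n$ and $n_t$ to have mean zero. Nonzero means only multiply $u$ by a time dependent phase. In the subsonic limit $\alpha\to\infty$ one expects $u$ to approach the solution of the cubic Schr\"odinger equation
\begin{equation}\label{nls}
iv_t+v_{xx}=-\cN(v),\qquad \cN(v)=\big(|v|^2-\langle|v|^2\rangle\big)v,
\end{equation}
where $\langle\cdot\rangle$ is the average over $\mathbb T$.

On Euclidean space this limit was justified for regular data in \cite{SW,AA,OT,KPV}, and in the energy space by Masmoudi and Nakanishi \cite{MN}. Recently Jia, Shen and Wu \cite{JSW} obtained the optimal rates $\alpha^{-1}$ and $\alpha^{-2}$ in three dimensions, for $H^3$ data and compatible $H^4$ data respectively. In the periodic case the lowest regularity was reached by Kishimoto \cite{K22}. He proved convergence in the energy space $(u,n)\in H^1\times L^2$ in dimensions one and two, using the conservation laws and unconditional uniqueness for the limit equation.

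We know of no result on this limit for infinite energy data. Yet both equations make sense a full derivative below the energy space: \eqref{nls} is well-posed in $L^2$ \cite{B93}, and \eqref{zak} is locally well-posed in $L^2\times H^{-1/2}$ when $\alpha$ is not an integer \cite{T}. We show that the limit persists for exactly half of this range.

Split $n$ into right and left moving sound waves,
\[
a^\pm=\tfrac12\big(n\mp\alpha^{-1}\partial_x^{-1}n_t\big),\qquad n=a^++a^-.
\]
These functions are real and have mean zero. We measure $a=(a^+,a^-)$ by
\[
\|a\|_{Y^s}^2=\sum_{\sigma=\pm}\sum_{m\ne0}(\alpha+|m|)^{2s-2}|a^\sigma_m|^2 .
\]
For $s\le1\le\alpha$ this norm is at most $\|a\|_{H^{s-1}}$, and at most $\alpha^{s-1}\|a\|_2$. Given $R,T>0$, define the largest error
\[
\Delta_s(\alpha)=\sup\Big\{\sup_{|t|\le T}\|u(t)-v(t)\|_2\ :\ \|\varphi\|_{H^s}+\|a(0)\|_{Y^s}\le R\Big\},
\]
where $(u,n)$ and $v$ are smooth solutions of \eqref{zak} and \eqref{nls} with $u(0)=v(0)=\varphi$. Our main theorem is the following.

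\begin{theorem}\label{main}
Let $0\le s\le1$ and $R,T>0$. There are $C$ and $\alpha_0$, depending only on $s,R,T$, such that for all real $\alpha\ge\alpha_0$,
\begin{equation}\label{rate}
C^{-1}\min(1,\alpha^{1-2s})\le\Delta_s(\alpha)\le C\min(1,\alpha^{1-2s}).
\end{equation}
The lower bound is attained by data with $n(0)=n_t(0)=0$. If $s>1/2$, then all the solutions in the definition of $\Delta_s(\alpha)$ also satisfy
\begin{equation}\label{unif}
\sup_{|t|\le T}\big(\|u(t)\|_{H^s}+\|a(t)\|_{Y^s}\big)\le C.
\end{equation}
\end{theorem}

The same threshold appears if we ask for convergence of solutions whose data converge.

\begin{theorem}\label{strong}
Let $(u^\alpha,n^\alpha)$ denote smooth solutions of \eqref{zak}, and let $T>0$.

\noindent i) Let $1/2<s<1$. Suppose that $u^\alpha(0)\to\varphi$ in $H^s$ and $\|a^\alpha(0)\|_{Y^s}\to0$ as $\alpha\to\infty$. Then $u^\alpha\to v$ in $C([-T,T];H^s)$, where $v$ solves \eqref{nls} with $v(0)=\varphi$.

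\noindent ii) Let $0<\lambda\le1$ and $\theta>0$. For all large $\alpha$ there are solutions with $n^\alpha(0)=n^\alpha_t(0)=0$ such that, for every $s<1/2$,
\[
u^\alpha(0)\to\lambda\ \text{ in }H^s,\qquad u^\alpha\to\lambda e^{i\theta t}\ \text{ in }C([-T,T];H^s).
\]
The solution of \eqref{nls} with datum $\lambda$ is the constant $\lambda$.
\end{theorem}

The hypothesis on $a^\alpha(0)$ in i) holds for any family that converges in $H^{s-1}$. It also holds for sound waves as large as $o(\alpha^{1-s})$ in $L^2$. Part ii) remains true for the well-prepared data $n=\langle|u|^2\rangle-|u|^2$, $n_t=0$, by the same proof.

\begin{rmk}
The constants do not depend on smoothness, so the positive results extend to rough data. Let $1/2<s\le1$, fix $\alpha\ge\alpha_0$, and truncate the Fourier series of data in $H^s\times H^{s-1}$. By \eqref{unif} and the Arzel\`a--Ascoli theorem, a subsequence of the smooth solutions converges in $C([-T,T];H^{s-\delta}\times H^{s-1-\delta})$ for each $\delta>0$. Since $2s-1>0$, the limit solves \eqref{zak}. It inherits \eqref{unif}, the upper bound in \eqref{rate}, and the bound \eqref{tail} from which Theorem~\ref{strong} i) follows. By continuous dependence, it agrees with the solution of \cite{T} wherever that solution is defined.
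\end{rmk}

\begin{rmk}
The data in our counterexamples depend on $\alpha$. We do not decide whether the limit can fail for a single fixed datum in $H^s$, $s\le 1/2$. The endpoint $s=1/2$ is included in Theorem~\ref{main}, but it is left open in Theorem~\ref{strong}.
\end{rmk}

We use two known facts. For every $\alpha>0$, smooth data give unique global smooth solutions of \eqref{zak}, see \cite{B94,T,ET}. For $s\ge0$, equation \eqref{nls} is globally well-posed in $H^s$, and $\sup_{|t|\le T}\|v(t)\|_{H^s}$ is bounded in terms of $s$, $T$ and $\|v(0)\|_{H^s}$, see \cite{B93}. Both equations conserve the $L^2$ norm of the Schr\"odinger field.

Our basic tool is differentiation by parts, in the form developed by Babin, Ilyin and Titi \cite{BIT}. It was used in \cite{ETZ} to estimate the interaction of a coherent wave with a high frequency perturbation, and in \cite{ET} for \eqref{zak} with fixed $\alpha$. Correction terms for almost conserved energies go back to the $I$-method \cite{CKSTT}. For the Zakharov system with fixed sound speed, Fang, Pecher and Zhong \cite{FPZ} used a divided difference as the multiplier of the cubic term. Kishimoto \cite{K13} refined their construction by a resonant decomposition, which was later applied on the circle by Compaan \cite{C}. The new ingredient here is an $\alpha$ dependent weight on the sound waves that cancels the resonant interactions exactly.

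\subsection{Description of the resonances}
The following discussion explains the exponent and the method. It is not used in the proofs.

A sound wave of frequency $m=k-l$ couples the Schr\"odinger modes $k$ and $l$. With $p=k+l$, the phase of this interaction is $m(p\mp\alpha)$. The density forced by the two modes is therefore
\[
-\frac{\alpha^2}{\alpha^2-p^2}\,u_k\ol{u_l},
\]
whereas \eqref{nls} assumes it to be $-u_k\ol{u_l}$. A mode of amplitude $\eps$ at a frequency $\kappa$ near $\alpha$ then rotates the zero mode at the rate $\alpha^2\eps^2/(\alpha^2-\kappa^2)$. For $\eps=\alpha^{-s}$ and $\alpha-\kappa\sim1$, this rate is of order $\alpha^{1-2s}$.

For $s<1$, the triads with $p\approx\pm\alpha$ can exchange energy at a rate that grows with $\alpha$. We do not try to follow this exchange. In one dimension each sound mode $(\sigma,m)$ is resonant with only one pair of real frequencies, $k=(\sigma\alpha+m)/2$ and $l=(\sigma\alpha-m)/2$. Hence, for any even weight on the Schr\"odinger modes, there is a weight on the sound modes for which the resonant gains and losses cancel. This is a weighted form of the Manley--Rowe relations for three wave interactions \cite{MR}. What remains is divisible by the phase, so no small denominators occur in the energy estimate.

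\subsection{Notation}
We write $f=\sum_kf_ke^{ikx}$, and
\[
\|f\|_2^2=\sum_k|f_k|^2,\qquad \|f\|_{\ell^1}=\sum_k|f_k|,\qquad \|f\|_{H^s}^2=\sum_k(1+|k|)^{2s}|f_k|^2 .
\]
In particular $u_0$ is the zero mode of $u$, not its initial value. We set
\[
\rho=|u|^2,\qquad \Lambda(m)=\alpha+|m|,\qquad \|a\|_2^2=\|a^+\|_2^2+\|a^-\|_2^2 .
\]
Throughout, $\sigma\in\{+1,-1\}$, and the variables $k,l,m,p$ are related by
\[
m=k-l,\qquad p=k+l,\qquad\text{so that}\quad |m|+|p|=2\max(|k|,|l|).
\]
The constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $s$, and on nothing else unless we say so.

\section{Proof of the Main Theorem}\label{sec:main}

In terms of Fourier coefficients, \eqref{zak} reads
\begin{equation}\label{four}
i\partial_tu_k=k^2u_k+\sum_{\sigma,l}a^\sigma_mu_l,\qquad
i\partial_ta^\sigma_m=\sigma\alpha m\big(a^\sigma_m+\tfrac12\rho_m\big).
\end{equation}
The system is invariant under $(u,a^\pm)(t)\mapsto(\ol u,a^\mp)(-t)$, so it is enough to prove estimates for $t\ge0$.

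Let $f$ be a smooth real function on $[0,\infty)$, with derivatives of at most polynomial growth, and let $w(\xi)=f(\xi^2)$. For real $m,p$, define
\begin{equation}\label{defG}
G(m,p)=\int_0^1f'\big(\tau k^2+(1-\tau)l^2\big)\,d\tau,\qquad \Gamma(m,p)=p\,G(m,p).
\end{equation}
The function $G$ is even in $m$ and in $p$, and $w(k)-w(l)=m\Gamma(m,p)$. Put
\begin{equation}\label{defb}
g(m)=G(m,\alpha),\qquad b^\sigma(m,p)=\frac{\Gamma(m,p)-\Gamma(m,\sigma\alpha)}{p-\sigma\alpha},
\end{equation}
where $b^\sigma$ is extended to $p=\sigma\alpha$ by continuity. Our modified energy is the real quantity
\begin{equation}\label{defE}
\cE=\sum_kw(k)|u_k|^2+\sum_{\sigma,m}g(m)|a^\sigma_m|^2+\sum_{\sigma,k,l}b^\sigma(m,p)\,a^\sigma_m\ol{u_k}u_l .
\end{equation}
For $f(x)=x$ we have $g=b^\sigma=1$, and $\cE$ is the usual energy. The next theorem is proved in Section~\ref{sec:dbp}.

\begin{theorem}\label{dbp}
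Smooth solutions of \eqref{four} satisfy the following identities.

\noindent i) The modified energy obeys
\begin{equation}\label{dE}
\frac{d\cE}{dt}=-\frac{i\alpha}2\sum_{k,l}m(b^+-b^-)\rho_m\ol{u_k}u_l+2\,{\rm Im}\sum_{\sigma,k,l}b^\sigma a^\sigma_m\ol{u_k}(nu)_l .
\end{equation}
ii) Let $\sum^*$ be the sum over $\sigma,l$ with $m\neq0$ and $|p-\sigma\alpha|\ge1$. Then
\begin{equation}\label{nf}
(i\partial_t-k^2)(u_k+B_k)=\cR_k+S_k+Q_k,
\end{equation}
where
\begin{align*}
B_k&=\sum\nolimits^*\frac{a^\sigma_mu_l}{m(p-\sigma\alpha)},&
\cR_k&=\sum_{\sigma,l:\ |p-\sigma\alpha|<1}a^\sigma_mu_l,\\
S_k&=\sum\nolimits^*\frac{\sigma\alpha}{2(p-\sigma\alpha)}\,\rho_mu_l,&
Q_k&=\sum\nolimits^*\frac{a^\sigma_m(nu)_l}{m(p-\sigma\alpha)}.
\end{align*}
iii) The following energy and momentum are conserved:
\[
E=\|u_x\|_2^2+\|a\|_2^2+\langle n\rho\rangle,\qquad
P=\sum_kk|u_k|^2+\frac{\|a^+\|_2^2-\|a^-\|_2^2}{\alpha}.
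\]
\end{theorem}

When both signs $\sigma$ occur in $S_k$, their multipliers add up to
\begin{equation}\label{eff}
\sum_\sigma\frac{\sigma\alpha}{2(p-\sigma\alpha)}=\frac{\alpha^2}{p^2-\alpha^2}.
\end{equation}

For $1\le N\le\alpha$ we use the weight
\[
w_N(\xi)=(N^2+\xi^2)^s-N^{2s},\qquad\text{and set}\quad F_N=\sum_kw_N(k)|u_k|^2+\|a\|_{Y^s}^2 .
\]

\begin{prop}\label{energy}
Let $1/2<s\le1$ and $1\le N\le\alpha$. For $t\ge0$,
\begin{align*}
F_N(t)\lesssim{}& F_N(0)+\alpha^{2s-2}\sup_{[0,t]}\|u\|_{\ell^1}^4\\
&+\int_0^t\|u\|_{\ell^1}\big(\|u\|_{\ell^1}+\alpha^{\frac12-s}\|u\|_{H^s}\big)F_N\,dt'.
\end{align*}
\end{prop}

\begin{prop}\label{low}
Let $1/2<s\le1$ and $\alpha\ge2$. Let $\Pi$ be the projection onto the frequencies $|k|\le\alpha/8$, and let $U=\Pi(u+B)$. At any time when $\|u\|_{H^s}+\|a\|_{Y^s}\le M$, with $M\ge1$, we have
\[
\|U-u\|_2\lesssim M^2\alpha^{-s},\qquad \|iU_t+U_{xx}+\cN(u)\|_2\lesssim M^3\alpha^{1-2s}.
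\]
\end{prop}

These two propositions are proved in Section~\ref{sec:est}. The lower bounds come from the next one, which is proved in Section~\ref{sec:plane}.

\begin{prop}\label{plane}
Let $\alpha$ be larger than an absolute constant. Let $\kappa$ be an integer such that $K=\alpha-\kappa$ lies in $[1,\alpha/4]$, and let $0<\lambda,\eps\le1$. Suppose that
\[
u(0)=v(0)=\lambda+\eps e^{i\kappa x},
\]
and that $a(0)$ is smooth and $2\pi/\kappa$ periodic, with $\|a(0)\|_2\le\eps$. Put
\[
\theta=\frac{\alpha^2\eps^2}{\alpha^2-\kappa^2}\sim\frac{\alpha\eps^2}{K}.
\]
Then, for all $t$ and $0\le s\le1$, with absolute constants,
\begin{gather*}
|u_0(t)-\lambda e^{i\theta t}|\lesssim\eps^2+\frac{\theta|t|}K,\qquad |v_0(t)-\lambda|\lesssim\eps^2|t|,\\
\|u(t)-u_0(t)\|_{H^s}\lesssim\eps\alpha^s .
\end{gather*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the upper bound. For $s\le1/2$ it follows from $L^2$ conservation, so let $s>1/2$. There are $V$ and $L$, depending only on $s,R,T$, such that
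\[
\|v(t)\|_{H^s}\le V,\qquad \|v(t)\|_{\ell^1}\le L-1,\qquad 0\le t\le T.
\]
Let $X(t)=\|u(t)\|_{H^s}+\|a(t)\|_{Y^s}$. The constant $M>\max(R,1)$ will be chosen below. Let $[0,T_*]\subset[0,T]$ be the largest interval on which
\begin{equation}\label{boot}
X(t)\le M,\qquad \|u(t)\|_{\ell^1}\le L .
\end{equation}
Both inequalities are strict at $t=0$.

Suppose that $\alpha^{\frac12-s}M\le1$. Proposition~\ref{energy} with $N=1$ gives, on $[0,T_*]$,
\[
F_1(t)\lesssim R^2+L^4+L^2\int_0^tF_1\,dt'.
\]
We have $X^2\sim F_1+\|\varphi\|_2^2$. Hence Gronwall's inequality yields $X(t)\le M_0$, where $M_0$ depends on $s,R,L,T$ but not on $M$. We now fix $M=2\max(M_0,R,1)$.

Next we apply Duhamel's formula to $U-v$. We use Proposition~\ref{low}, the inequality $\alpha^{-s}\le\alpha^{1-2s}$, and
\[
\|\cN(u)-\cN(v)\|_2\lesssim L^2\|u-v\|_2 .
\]
On $[0,T_*]$ this gives
\[
\|u(t)-v(t)\|_2\lesssim(1+T)M^3\alpha^{1-2s}+L^2\int_0^t\|u-v\|_2\,dt'.
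\]
By Gronwall's inequality again,
\begin{equation}\label{L2}
\|u(t)-v(t)\|_2\le C(s,R,T)\,\alpha^{1-2s}.
\end{equation}
Finally, for $\alpha\ge\alpha_0(s,R,T)$,
\[
\|u-v\|_{\ell^1}\lesssim\|u-v\|_2^{1-\frac1{2s}}(M+V)^{\frac1{2s}}
\]
implies $\|u-v\|_{\ell^1}\le1/2$. Thus both inequalities in \eqref{boot} are strict on $[0,T_*]$, and so $T_*=T$. This proves \eqref{unif} and the upper bound in \eqref{rate}.

For the lower bound, first let $1/2\le s\le1$. In Proposition~\ref{plane} take
\[
\lambda=\min(1,R/2),\qquad \eps=\lambda\alpha^{-s},\qquad a(0)=0,\qquad t=\min(1,T).
\]
Choose the integer $\kappa$ so that $K\in[K_0,K_0+1)$, where $K_0\ge1$ is fixed below. Since $1+\kappa\le\alpha$, we have $\|u(0)\|_{H^s}\le2\lambda\le R$. Also $\theta\le\alpha\eps^2/K\le1$, so $|e^{i\theta t}-1|\ge\theta t/2$. Therefore, with an absolute constant $C_1$,
\[
\|u(t)-v(t)\|_2\ge|u_0(t)-v_0(t)|\ge\frac{\lambda\theta t}2-C_1\Big(\eps^2+\frac{\theta t}{K}\Big).
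\]
Take $K_0=\max(1,8C_1/\lambda)$. As $\eps^2\le2K\theta/\alpha$, the right side is at least $\lambda\theta t/4$ when $\alpha$ is large. Since $\theta\sim\lambda^2\alpha^{1-2s}/K_0$, this is the required bound. For $s<1/2$ we use the data constructed for $s=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
i) By Theorem~\ref{main} and the continuity of the flow of \eqref{nls}, the functions $u^\alpha$ are bounded in $C([-T,T];H^s)$ and converge to $v$ in $C([-T,T];L^2)$. It remains to control the high frequencies. By Proposition~\ref{energy} and Gronwall's inequality,
\begin{equation}\label{tail}
\sup_{|t|\le T}F_N(t)\le C\big(F_N(0)+\alpha^{2s-2}\big),\qquad 1\le N\le\alpha,
\end{equation}
with $C$ independent of $N$ and $\alpha$. We have $0\le w_N(k)\le|k|^{2s}$, and $w_N(k)\sim|k|^{2s}$ for $|k|>N$. Hence, for each fixed $N$,
\[
\limsup_{\alpha\to\infty}\ \sup_{|t|\le T}\sum_{|k|>N}|k|^{2s}|u^\alpha_k(t)|^2\le C'\sum_kw_N(k)|\varphi_k|^2 .
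\]
Since $s<1$, $w_N(k)\to0$ as $N\to\infty$ for each $k$. So the right side tends to zero by dominated convergence. The tails of $v(t)$ are uniformly small as well, because $v\in C([-T,T];H^s)$. This proves i).

ii) In Proposition~\ref{plane} choose $\kappa$ so that $K\in[\log\alpha,\log\alpha+1)$, and take
\[
\eps^2=\theta\,\frac{\alpha^2-\kappa^2}{\alpha^2}\le\frac{2\theta K}{\alpha}.
\]
Then $K\to\infty$, and $\eps\alpha^s\to0$ for every $s<1/2$. The claim follows from the two estimates for $u$ in that proposition.
\end{proof}

\section{Differentiation by Parts}\label{sec:dbp}

\begin{proof}[Proof of Theorem~\ref{dbp}]
i) Recall that $n_{-m}=\ol{n_m}$ and $\ol{\rho_m}=\sum_{k-l=m}\ol{u_k}u_l$. From \eqref{four}, for any real weight $w$ and any real even weight $g$,
\begin{align}
\frac d{dt}\sum_kw(k)|u_k|^2&=-i\sum_{\sigma,k,l}\big(w(k)-w(l)\big)a^\sigma_m\ol{u_k}u_l,\label{dw}\\
\frac d{dt}\sum_mg(m)|a^\sigma_m|^2&=i\sum_{k,l}\sigma\alpha m\,g(m)\,a^\sigma_m\ol{u_k}u_l .\label{dg}
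\end{align}
For the weights in \eqref{defE} we have $w(k)-w(l)=m\Gamma(m,p)$ and $\sigma\alpha g(m)=\Gamma(m,\sigma\alpha)$. By \eqref{defb}, the derivative of the quadratic part of $\cE$ is therefore
\begin{equation}\label{quad}
-i\sum_{\sigma,k,l}m(p-\sigma\alpha)\,b^\sigma(m,p)\,a^\sigma_m\ol{u_k}u_l .
\end{equation}
On the other hand, since $k^2-l^2=mp$,
\begin{align*}
\partial_t\big(a^\sigma_m\ol{u_k}u_l\big)={}&im(p-\sigma\alpha)a^\sigma_m\ol{u_k}u_l-\frac{i\sigma\alpha m}2\rho_m\ol{u_k}u_l\\
&-ia^\sigma_m\ol{u_k}(nu)_l+ia^\sigma_m\ol{(nu)_k}u_l .
\end{align*}
Multiply by $b^\sigma$ and sum. The first term cancels \eqref{quad}, and the second gives the first sum in \eqref{dE}. The sums of the last two terms are complex conjugates, as one sees by exchanging $k$ and $l$ and using that $b^\sigma$ is even in $m$. They give the second sum in \eqref{dE}.

ii) By \eqref{four},
\[
(i\partial_t-k^2)(a^\sigma_mu_l)=-m(p-\sigma\alpha)a^\sigma_mu_l+\frac{\sigma\alpha m}2\rho_mu_l+a^\sigma_m(nu)_l .
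\]
Divide by $m(p-\sigma\alpha)$, apply $\sum^*$, and add the equation for $u_k$. The terms with $m=0$ are absent because $a_0^\sigma=0$. This gives \eqref{nf}.

iii) For $f(x)=x$, the right side of \eqref{dE} is $2\,{\rm Im}\langle n^2\rho\rangle=0$, so $E$ is conserved. Conservation of $P$ follows from \eqref{dw} with $w(k)=k$ and \eqref{dg} with $g=\sigma/\alpha$.
\end{proof}

\section{Proof of Proposition~\ref{energy} and Proposition~\ref{low}}\label{sec:est}

In this section $1/2<s\le1$. We first estimate the multipliers.

\begin{lemma}\label{mult}
Let $1\le N\le\alpha$ and $f(x)=(N^2+x)^s-N^{2s}$, so that $w=w_N$. For all real $m,p$,
\begin{align}
G(m,p)&\sim(N+|m|+|p|)^{2s-2},\label{m1}\\
|b^\sigma(m,p)|&\lesssim(\alpha+|m|+|p|)^{2s-2},\label{m2}\\
\alpha|m|\,|b^+(m,p)-b^-(m,p)|&\lesssim w\big(\max(|k|,|l|)\big).\label{m3}
\end{align}
In particular, $g(m)\sim\Lambda(m)^{2s-2}$ and $w(k)=k^2G(k,k)\sim k^2(N+|k|)^{2s-2}$.
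\end{lemma}

\begin{proof}
By symmetry we may assume $k^2\ge l^2$. Then
\[
\tau(N^2+k^2)\le N^2+\tau k^2+(1-\tau)l^2\le N^2+k^2 .
\]
Since $\tau^{s-1}$ is integrable on $[0,1]$, \eqref{m1} follows from \eqref{defG}.

For \eqref{m2} we use an elementary fact. If $-1<\gamma\le0$, $A>0$, and $J$ is an interval with $\max_J|\xi|=h$, then
\begin{equation}\label{avg}
\frac1{|J|}\int_J(A+|\xi|)^\gamma\,d\xi\le C_\gamma(A+h)^\gamma .
\end{equation}
This is clear if $\min_J|\xi|\ge h/2$. Otherwise $|J|\ge h/2$, and we integrate the bound $(A+|\xi|)^\gamma\le(|\xi|/h)^\gamma(A+h)^\gamma$ over $[-h,h]$.

Now
\[
\Gamma(m,q)=\int_{-1/2}^{1/2}w'(q/2+\tau m)\,d\tau,\qquad |w''(\xi)|\lesssim(N+|\xi|)^{2s-2}.
\]
We apply \eqref{avg} with $\gamma=2s-2>-1$ and obtain
\[
|\partial_q\Gamma(m,q)|\lesssim(N+|m|+|q|)^{2s-2}.
\]
The multiplier $b^\sigma(m,p)$ is the average of $\partial_q\Gamma(m,q)$ over $q$ between $\sigma\alpha$ and $p$. A second application of \eqref{avg}, with $A=N+|m|$, gives \eqref{m2}.

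To prove \eqref{m3}, put $h=|m|+|p|=2\max(|k|,|l|)$. If $h\ge\alpha/2$, then \eqref{m2} bounds the left side by $Ch^{2s}$. This is comparable to $w(h/2)$ because $h\ge N/2$. If $h<\alpha/2$, we use the identity
\[
\alpha(b^+-b^-)=\frac{2\alpha^2p}{p^2-\alpha^2}\big(G(m,p)-G(m,\alpha)\big),
\]
which follows from \eqref{defb} and the evenness of $G$. Together with \eqref{m1}, it bounds the left side of \eqref{m3} by $C|m||p|(N+h)^{2s-2}\lesssim w(h/2)$.
\end{proof}

We also need a product estimate that is uniform in $\alpha$.

\begin{lemma}\label{prod}
For $\alpha\ge1$,
\[
\big\|\Lambda(j)^{s-1}(nu)_j\big\|_{\ell^2_j}\lesssim\|a\|_{Y^s}\big(\|u\|_{\ell^1}+\alpha^{\frac12-s}\|u\|_{H^s}\big).
\]
\end{lemma}

\begin{proof}
Write $(nu)_j=\sum_{m+l=j}n_mu_l$. If $|m|\le2\Lambda(j)$, then $\Lambda(j)^{s-1}\lesssim\Lambda(m)^{s-1}$. By Young's inequality these terms contribute $O(\|a\|_{Y^s}\|u\|_{\ell^1})$.

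If $|m|>2\Lambda(j)$, then $|l|\sim|m|\sim\Lambda(m)$. Since $1-2s<0$,
\[
\Lambda(j)^{s-1}\lesssim\Lambda(j)^{s-1}|m|^{1-2s}\Lambda(m)^{s-1}|l|^s\lesssim\Lambda(j)^{-s}\Lambda(m)^{s-1}|l|^s .
\]
We sum in $l$ by Cauchy--Schwarz, and use $\|\Lambda(j)^{-s}\|_{\ell^2_j}\lesssim\alpha^{\frac12-s}$.
\end{proof}

In the rest of this section we write
\[
z_m=\Lambda(m)^{s-1}\big(|a^+_m|+|a^-_m|\big),\qquad \zeta_l=\Lambda(l)^{s-1}|(nu)_l| .
\]

\begin{proof}[Proof of Proposition~\ref{energy}]
Take $\cE$ with $w=w_N$. By Lemma~\ref{mult} its quadratic part is comparable to $F_N$. By \eqref{m2} we have $|b^\sigma|\lesssim\alpha^{s-1}\Lambda(m)^{s-1}$, so its cubic part is at most a constant times
\[
\alpha^{s-1}\sum_{k,l}z_m|u_k||u_l|\lesssim\alpha^{s-1}\|u\|_{\ell^1}^2F_N^{1/2}.
\]
Consequently,
\begin{equation}\label{equiv}
F_N\lesssim|\cE|+\alpha^{2s-2}\|u\|_{\ell^1}^4,\qquad |\cE|\lesssim F_N+\alpha^{2s-2}\|u\|_{\ell^1}^4 .
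\end{equation}

By \eqref{m3}, the first sum in \eqref{dE} is at most a constant times
\[
\sum_{k-l=k'-l'}w\big(\max(|k|,|l|)\big)\,|u_ku_lu_{k'}u_{l'}| .
\]
Let $h_1\ge h_2$ be the two largest of the numbers $|k|,|l|,|k'|,|l'|$. Then $h_1\le3h_2$. The weight $w$ is increasing on $[0,\infty)$ and satisfies $w(3\xi)\lesssim w(\xi)$. Hence the weight in the sum is $O\big(w(h_1)^{1/2}w(h_2)^{1/2}\big)$. By Young's inequality the sum is $O(\|u\|_{\ell^1}^2F_N)$.

For the second sum in \eqref{dE} we use $|b^\sigma|\lesssim\Lambda(m)^{s-1}\Lambda(l)^{s-1}$, which also follows from \eqref{m2}. By Lemma~\ref{prod}, that sum is at most a constant times
\[
\sum_{k,l}z_m|u_k|\zeta_l\le\|u\|_{\ell^1}\|z\|_{\ell^2}\|\zeta\|_{\ell^2}\lesssim\|u\|_{\ell^1}\big(\|u\|_{\ell^1}+\alpha^{\frac12-s}\|u\|_{H^s}\big)F_N .
\]
Integrating \eqref{dE} and using \eqref{equiv} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
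Put $y_l=(1+|l|)^s|u_l|$ and $\eta_m=(1+|m|)^s|\rho_m|$. By Lemma~\ref{prod} and the algebra property of $H^s$,
\[
\|y\|_{\ell^2}+\|z\|_{\ell^2}\lesssim M,\qquad \|\eta\|_{\ell^2}+\|\zeta\|_{\ell^2}\lesssim M^2 .
\]
Moreover,
\[
\|(1-\Pi)u\|_2\lesssim M\alpha^{-s},\qquad \|(1-\Pi)\cN(u)\|_2\lesssim M^3\alpha^{-s}.
\]
In view of \eqref{nf} and $\alpha^{-s}\le\alpha^{1-2s}$, it suffices to show that
\begin{equation}\label{goal}
\|\Pi B\|_2\lesssim M^2\alpha^{-s},\qquad \|\Pi(\cR+Q+S+\cN(u))\|_2\lesssim M^3\alpha^{1-2s}.
\end{equation}
Let $|k|\le\alpha/8$. We split the sums in $B,\cR,S,Q$ according to the size of $l$.

\smallskip
\emph{The terms with $|l|>\alpha/4$.} Here $|m|\sim|l|\sim\Lambda(m)\sim\Lambda(l)\gtrsim\alpha$. Therefore
\begin{gather*}
|a^\sigma_mu_l|\lesssim\alpha^{1-2s}z_my_l,\qquad \frac{|a^\sigma_mu_l|}{|m|}\lesssim\alpha^{-2s}z_my_l,\\
\alpha|\rho_mu_l|\lesssim\alpha^{1-2s}\eta_my_l,\qquad \frac{|a^\sigma_m(nu)_l|}{|m|}\lesssim\alpha^{1-2s}z_m\zeta_l .
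\end{gather*}
These are the summands of $\cR$, $B$, $S$ and $Q$ respectively, apart from a factor that is $O\big((1+|p-\sigma\alpha|)^{-1}\big)$ in each case. For any sequences $\phi,\psi$, Cauchy--Schwarz in $l$ gives
\[
\Big\|\sum_l\frac{|\phi_{k-l}||\psi_l|}{1+|k+l-\sigma\alpha|}\Big\|_{\ell^2_k}\lesssim\|\phi\|_{\ell^2}\|\psi\|_{\ell^2}.
\]
Hence these terms satisfy the bounds in \eqref{goal}.

\smallskip
\emph{The terms with $|l|\le\alpha/4$.} Now $|m|,|p|\le3\alpha/8$, so $|p-\sigma\alpha|\ge5\alpha/8>1$ and there is no contribution to $\cR$. By Cauchy--Schwarz,
\[
\sum_{0<|m|\le\alpha}\frac{|a^\sigma_m|}{|m|}\lesssim\alpha^{1-s}M,\qquad\text{and}\qquad
\Big(\sum_{|l|\le\alpha}|(nu)_l|^2\Big)^{1/2}\lesssim\alpha^{1-s}M^2 .
\]
By Young's inequality, the contributions to $B$ and $Q$ have $\ell^2$ norms
\[
O(\alpha^{-1}\cdot\alpha^{1-s}M\cdot M)\qquad\text{and}\qquad O(\alpha^{-1}\cdot\alpha^{1-s}M\cdot\alpha^{1-s}M^2),
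\]
as required.

It remains to combine the contribution to $S_k$ with $\cN(u)_k=\sum_{m\ne0}\rho_mu_l$. By \eqref{eff}, their sum is
\[
\sum_{|l|\le\alpha/4,\ m\ne0}\frac{p^2}{p^2-\alpha^2}\,\rho_mu_l+\sum_{|l|>\alpha/4}\rho_mu_l .
\]
Since $p=m+2l$, both multipliers are $O\big(\alpha^{-s}(|m|^s+|l|^s)\big)$. The $\ell^2$ norm is therefore at most a constant times
\[
\alpha^{-s}\big(\|\rho\|_{H^s}\|u\|_{\ell^1}+\|\rho\|_{\ell^1}\|u\|_{H^s}\big)\lesssim M^3\alpha^{-s}.
\]
This proves \eqref{goal}.
\end{proof}

\section{Proof of Proposition~\ref{plane}}\label{sec:plane}

By uniqueness, $u$, $a$ and $v$ are $2\pi/\kappa$ periodic for all $t$. So all frequencies below lie in $\kappa\Z$. Note that $\kappa\ge3\alpha/4$, and that $|u_0|\le\sqrt2$ by $L^2$ conservation. The initial data give
\begin{equation}\label{EP}
E=\kappa^2\eps^2+O(\eps^2),\qquad E-\kappa P=O(\eps^2).
\end{equation}

We first use the energy alone. Let $e(t)=\|u_x\|_2^2+\|a\|_2^2$, so that $e(0)\le2\kappa^2\eps^2$. As long as $e(t)\le4\kappa^2\eps^2$, Cauchy--Schwarz over $\kappa\Z\setminus\{0\}$ gives
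\begin{equation}\label{small}
\|u-u_0\|_{\ell^1}\lesssim\kappa^{-1}\|u_x\|_2\lesssim\eps,\qquad \|\rho-\rho_0\|_2\lesssim\eps,\qquad |\langle n\rho\rangle|\lesssim\eps\|a\|_2 .
\end{equation}
Then $e(t)=E-\langle n\rho\rangle\le\kappa^2\eps^2+O(\kappa\eps^2)$, which is at most $2\kappa^2\eps^2$ for large $\alpha$. By continuity, this bound and \eqref{small} hold for all $t$. In particular,
\[
\|u-u_0\|_{H^s}\lesssim\kappa^{s-1}\|u_x\|_2\lesssim\eps\alpha^s .
\]

The same argument applies to $v$, with the conserved energy $\|v_x\|_2^2-\frac12\big\||v|^2-\langle|v|^2\rangle\big\|_2^2$. It shows that $\|v-v_0\|_{\ell^1}\lesssim\eps$. Hence
\[
i\partial_tv_0=-\sum_{l\ne0}(|v|^2)_{-l}\,v_l=O(\eps^2),
\]
which proves the claim for $v$.

Next we use the momentum. Write $u=u_0+u_\kappa e^{i\kappa x}+r$. We have
\[
E-\kappa P=\sum_kk(k-\kappa)|u_k|^2+\frac K\alpha\|a^+\|_2^2+\Big(1+\frac\kappa\alpha\Big)\|a^-\|_2^2+\langle n\rho\rangle .
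\]
The coefficient $k(k-\kappa)$ vanishes at $k=0$ and $k=\kappa$, and it is at least $k^2/2$ on the rest of $\kappa\Z$. Thus \eqref{EP} and \eqref{small} imply
\[
\|r_x\|_2^2+\frac K\alpha\|a\|_2^2\lesssim\eps\|a\|_2+\eps^2 .
\]
It follows that
\begin{equation}\label{rem}
\|a\|_2\lesssim\frac{\alpha\eps}K,\qquad \|r_x\|_2^2\lesssim\frac{\alpha\eps^2}K,\qquad \|r\|_2\lesssim\frac{\eps}{\sqrt{\alpha K}}\le\frac\eps K .
\end{equation}
We insert these bounds in $E=\kappa^2|u_\kappa|^2+\|r_x\|_2^2+\|a\|_2^2+\langle n\rho\rangle$ and compare with \eqref{EP}. This shows that the high mode keeps its size:
\begin{equation}\label{keep}
|u_\kappa(t)|^2=\eps^2\big(1+O(K^{-2})\big)\qquad\text{for all }t.
\end{equation}

Finally we apply \eqref{nf} with $k=0$, so that $p=l$ and $m=-l$. For $l\in\kappa\Z\setminus\{0\}$ we have
\[
|l-\sigma\alpha|\ge K\ge1,\qquad |l(l-\sigma\alpha)|\gtrsim\alpha K,\qquad \frac{\alpha^2}{|l^2-\alpha^2|}\le\frac\alpha K .
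\]
Hence $\cR_0=0$. By Cauchy--Schwarz, \eqref{small} and \eqref{rem},
\[
|B_0|\lesssim\frac{\eps\|a\|_2}{\alpha K}\lesssim\frac{\eps^2}{K^2},\qquad
|Q_0|\lesssim\frac{\|a\|_2^2}{\alpha K}\lesssim\frac{\theta}{K^2}.
\]
By \eqref{eff},
\[
S_0=\sum_{l\ne0}\frac{\alpha^2}{l^2-\alpha^2}\,\rho_{-l}u_l .
\]
The terms with $l\ne\kappa$ add up to
\[
O\Big(\frac\alpha K\|\rho-\rho_0\|_2\|r\|_2\Big)=O\Big(\frac\theta K\Big).
\]
For $l=\kappa$ we have $\rho_{-\kappa}=u_0\ol{u_\kappa}+O(\|r\|_2)$. Together with \eqref{rem} and \eqref{keep}, this gives
\[
S_0=-\frac{\alpha^2}{\alpha^2-\kappa^2}|u_\kappa|^2u_0+O\Big(\frac\theta K\Big)=-\theta u_0+O\Big(\frac\theta K\Big).
\]
Since $\theta B_0=O(\theta/K)$, identity \eqref{nf} becomes
\[
i\partial_t(u_0+B_0)=-\theta(u_0+B_0)+O(\theta/K).
\]
Integrating this equation and using $B_0=O(\eps^2)$, we conclude that
\[
u_0(t)=\lambda e^{i\theta t}+O\Big(\eps^2+\frac{\theta|t|}K\Big).
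\]
This completes the proof of Proposition~\ref{plane}. \qed

\end{document}
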